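\documentclass{article}

\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{definition}{Definition}[section]
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{proposition}[definition]{Proposition}
\newtheorem{theorem}[definition]{Theorem}
\theoremstyle{definition}\newtheorem{rema}[definition]{Remark}
\numberwithin{equation}{section}

\def\Hom{\mathrm{Hom}}
\def\End{\mathrm{End}}
\def\id{\mathrm{id}}
\def\ct{\mathrm{ct}}
\def\KL{\mathrm{KL}}
\def\cC{\mathcal{C}}
\def\cK{\mathcal{K}}
\def\cT{\mathcal{T}}
\def\cY{\mathcal{Y}}
\def\CC{\mathbb{C}}
\def\QQ{\mathbb{Q}}
\def\ZZ{\mathbb{Z}}
\def\one{\mathbf{1}}
\def\fg{\mathfrak{g}}
\def\osp{\mathfrak{osp}_{1|2n}}
\def\so{\mathfrak{so}_{2n+1}}

\title{A short proof of the Kazhdan-Lusztig correspondence for
$\mathfrak{osp}_{1|2n}$ at irrational levels}
\author{Claude}
\date{Autonomous unpublished manuscript}

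\begin{document}

\maketitle

\begin{abstract}
Creutzig, McRae and Yang showed that the even Kazhdan-Lusztig category of
$\osp$ and the non-spinorial one of $\so$ are rigid at irrational levels, and
that at matching parameters they are braided tensor equivalent to each other and
to the corresponding quantum group categories. We give a short, direct proof
which uses neither the Tuba-Wenzl classification nor the Etingof-Penneys rigidity
theorem. The eigenvalues of the braiding and of the double braiding suffice to
prove rigidity and to build each of the four categories from the same quotient of
the category of tangles.
\end{abstract}

\tableofcontents

\section{Introduction}

A Kazhdan-Lusztig correspondence identifies a braided tensor category of modules
for a vertex operator algebra with one for a quantum group. The original examples
\cite{KL} have recently been joined by many others, including $W$-algebras at
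irrational levels \cite{CDN} and affine algebras at admissible levels \cite{LW}.
The case of $\osp$ at irrational levels is due to Creutzig, McRae and Yang
\cite{CMY}. Once the fusion rules and three braiding eigenvalues are known, their
proof has three further ingredients:
\begin{enumerate}
\item The rigidity theorem of Etingof and Penneys \cite{EP}.
\item The classification by Tuba and Wenzl of braided tensor categories of
orthogonal type \cite{TW}.
\item An induction on partitions, showing that the resulting equivalences
respect highest weights.
\end{enumerate}
This note replaces all three by one elementary argument, given in full in
Section~\ref{sec:KL}.

\subsection{The main result}

Fix $n\geq 1$. Let $\KL^{\rm ev}_k(\osp)$ and $\KL^{\rm ns}_\ell(\so)$ be the
categories of even, respectively non-spinorial, finite-length ordinary modules
for the universal affine vertex operator (super)algebras at levels $k$ and $\ell$.
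Let $\cC^{\rm ev}_q(\osp)$ and $\cC^{\rm ns}_\zeta(\so)$ be the analogous
categories of finite-dimensional weight modules for the quantum (super)groups.
Definitions are recalled below, and the braidings are those of \cite{CMY}. In all
four categories, the simple objects are indexed by the set $P^+$ of dominant
integral weights of $\osp$.

\begin{theorem}[{\cite[Theorem 1.1]{CMY}}]\label{thm:main}
Let $k,\ell\in\CC\setminus\QQ$. The braided tensor categories
$\KL^{\rm ev}_k(\osp)$ and $\KL^{\rm ns}_\ell(\so)$ are rigid. Suppose in addition
that
\begin{equation}\label{eq:levels}
\frac{1}{2k+2n+1}\equiv\frac{1}{\ell+2n-1}+1 \pmod{2\ZZ},
\end{equation}
and put $q=e^{\pi i/(2k+2n+1)}$ and $\zeta=e^{\pi i/(2(\ell+2n-1))}$. Then
\[
\KL^{\rm ev}_k(\osp)\cong\cC^{\rm ev}_q(\osp)\cong\cC^{\rm ns}_\zeta(\so)
\cong\KL^{\rm ns}_\ell(\so)
\]
by braided tensor equivalences that preserve the label $\Lambda\in P^+$ of every
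simple object.
\end{theorem}

\subsection{The method and earlier work}

Let $V$ be the object corresponding to the vector representation. Its braiding
satisfies a skein relation, and applying this relation to the naturality of the
braiding shows that $V$ is self-dual. Hence tangles act on the tensor powers of
$V$. The point that shortens the rest of the proof is that in our four categories
the double braiding of $V$ with \emph{every} simple object is known in advance.
Its eigenvalues are distinct, so explicit combinations of braids split each
$V^{\otimes m}$ into simple summands. These projections keep track of highest
weights. They also reduce the main step, that all morphisms between even tensor
powers of $V$ come from tangles, to two local moves on paths of Young diagrams.
We need no quantum dimensions, no matrix entries of braid representations, and no
structure theory of Birman-Murakami-Wenzl (BMW) algebras.

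Several ideas are borrowed. Comparing the four categories through their braiding
eigenvalues is the strategy of \cite{CMY}, and the calculation in
Section~\ref{subsec:aff-braid} follows theirs. Recovering a category from a skein
relation and the radical of a pairing goes back to \cite{KW,TW}. For quantum
groups, path projections built from double braidings appear in \cite{LR}, and it
is known that braids generate $\End(V^{\otimes m})$ \cite{We,LR,LZ,B}. Our two
local moves are stripped-down forms of the basic construction used in \cite{We}
and of the Jucys-Murphy argument of Okounkov and Vershik \cite{OV}. Closest to
Section~\ref{sec:KL}, besides \cite{TW}, is Copeland's thesis \cite{Co}, which
classifies ribbon categories with $SO(N)$ fusion rules by determining the braid
matrices in path bases. Those classifications assume rigidity but do not assume
the double braiding eigenvalues. We use none of the results mentioned in this
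paragraph.

What we do quote is foundational: the classical and quantum characters, the
existence of the braided monoidal structures, the Frenkel-Zhu-Li description of
intertwining operators, the ribbon element of a quantum (super)group, and the
presentation of the category of tangles. Each is stated where it is needed.

\section{Finite-dimensional representations of $\osp$ and $\so$}\label{sec:finite}

Let $\epsilon_1,\dots,\epsilon_n$ be the standard basis of $\ZZ^n$, with
$(\epsilon_i|\epsilon_j)=\delta_{ij}$. We identify $P^+$ with the set of Young
diagrams having at most $n$ rows. Both $\osp$ and $\so$ have Weyl vector $\rho$
given by $2\rho=\sum_i(2n+1-2i)\epsilon_i$. A weight module for $\osp$ is
\emph{even} if its vectors of weight $\sum_i m_i\epsilon_i$ have parity
$\sum_i m_i$. Tensor products of even modules are even.

For $\Lambda\in P^+$, let $M(\Lambda)$ be the even simple $\osp$-module and
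$N(\Lambda)$ the simple $\so$-module of highest weight $\Lambda$. The $N(\Lambda)$
are exactly the non-spinorial finite-dimensional simple modules.
Finite-dimensional $\osp$-modules are completely reducible, and $M(\Lambda)$ and
$N(\Lambda)$ have the same character \cite{RS}. So the two families have the same
tensor product multiplicities. We write $L(\Lambda)$ for either module.

It is convenient to use the labels of $O(2n+1)$, which list each $\Lambda$ twice.
Let $\Gamma$ be the set of Young diagrams whose first two columns together have at
most $2n+1$ boxes. It is closed under removing boxes. Write $\mu\sim\lambda$ if
$\lambda,\mu\in\Gamma$ differ by one box. If $\lambda\in\Gamma$ has $a$ rows, put
$\bar\lambda=\lambda$ when $a\leq n$, and otherwise obtain $\bar\lambda$ by
shortening the first column to length $2n+1-a$. Shortening removes an odd number
of boxes, so
\begin{equation}\label{eq:bij}
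\lambda\longmapsto(\bar\lambda,\ |\lambda|\bmod 2)
\quad\text{is a bijection}\quad \Gamma\longrightarrow P^+\times\ZZ/2\ZZ .
\end{equation}
The irreducible $O(2n+1)$-module labeled by $\lambda$ restricts to
$N(\bar\lambda)$, and the classical rule for tensoring it with the vector
representation (recalled in \cite[Section 6.1]{TW}) gives
\begin{equation}\label{eq:pieri}
L(\bar\lambda)\otimes L(\epsilon_1)\cong\bigoplus_{\mu\sim\lambda}L(\bar\mu).
\end{equation}
By \eqref{eq:bij}, the summands are pairwise non-isomorphic.

For $\lambda\in\Gamma$ with row lengths $\lambda_i$, and for $\mu\sim\lambda$, set
\[
C(\lambda)=\sum_i\lambda_i(\lambda_i+2n+1-2i),\qquad
\gamma(\lambda,\mu)=C(\mu)-C(\lambda)-2n .
\]
Then $C(\lambda)=C(\bar\lambda)=(\bar\lambda|\bar\lambda+2\rho)$, because for
$a>n$ the deleted rows contribute $\sum_{i=2n+2-a}^{a}(2n+2-2i)=0$. In particular
$C((1))=2n$. A box $b$ in row $i$ and column $j$ has \emph{content} $\ct(b)=j-i$,
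and adding it increases $C$ by $2\ct(b)+2n$. Therefore
\begin{equation}\label{eq:gamma}
\gamma(\lambda,\lambda+b)=2\ct(b),\qquad \gamma(\lambda,\lambda-b)=-2\ct(b)-4n .
\end{equation}

\begin{lemma}\label{lem:distinct}
For fixed $\lambda\in\Gamma$, the even integers $\gamma(\lambda,\mu)$, for
$\mu\sim\lambda$, are distinct.
\end{lemma}
\begin{proof}
Distinct addable boxes have distinct contents, as do distinct removable boxes.
It remains to exclude $\ct(a)+\ct(b)=-2n$, where $\lambda+a\in\Gamma$ and $b$ is
removable from $\lambda$. If $a$ and $b$ lie in the same column, they are adjacent
and $\ct(a)+\ct(b)$ is odd. Otherwise their row numbers are the lengths of two
different columns of $\lambda+a$, so $\ct(a)+\ct(b)\geq 3-(2n+1)>-2n$.
\end{proof}

\section{Representations of $\widehat{\mathfrak{osp}}_{1|2n}$ and
$\widehat{\mathfrak{so}}_{2n+1}$}\label{sec:affine}

We treat $\fg=\osp$ at level $k\notin\QQ$ and $\fg=\so$ at level $\ell\notin\QQ$
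together, putting
\[
\kappa=2k+2n+1\quad\text{or}\quad\kappa=\ell+2n-1,
\]
respectively. Levels refer to the form $\frac12(\cdot|\cdot)$ for $\osp$ and to
$(\cdot|\cdot)$ for $\so$, also when $n=1$. Thus in both cases the Weyl module
$\widehat L(\Lambda)$ induced from $L(\Lambda)$ has lowest conformal weight
$C(\Lambda)/2\kappa$. All morphisms and intertwining operators are even. We use
two known facts.

First, the category of finite-length ordinary modules is semisimple. Its simple
objects are the Weyl modules induced from finite-dimensional simple $\fg$-modules
(of either parity, for $\osp$), and it carries the vertex algebraic braided
monoidal structure. See \cite[Theorems 5.10 and 5.11]{AALY} for $\osp$ and
\cite{KL,ZhL,Hu} for $\so$. This means in particular that
$\Hom(W_1\boxtimes W_2,W_3)$ is the space of intertwining operators of type
$\binom{W_3}{W_1\,W_2}$. Precomposition with the braiding
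$c_{W_2,W_1}:W_2\boxtimes W_1\to W_1\boxtimes W_2$ sends such an operator $\cY$ to
\begin{equation}\label{eq:skew}
\Omega(\cY)(w_2,x)w_1=(-1)^{p(w_1)p(w_2)}e^{xL_{-1}}\cY(w_1,e^{\pi i}x)w_2,
\end{equation}
where $p$ denotes parity \cite{CKM}.

Second, let $W_1,W_2,W_3$ be simple, with top levels $E_j$ of conformal weights
$h_j$. For $w_1\in E_1$ and $w_2\in E_2$ we have
\begin{equation}\label{eq:lead}
\cY(w_1,x)w_2\in x^{h_3-h_1-h_2}\bigl(\pi_\cY(w_1\otimes w_2)+xW_3[[x]]\bigr).
\end{equation}
Since the $W_j$ and their contragredients are Weyl modules, $\cY\mapsto\pi_\cY$ is
an isomorphism onto $\Hom_\fg(E_1\otimes E_2,E_3)$. This is the Frenkel-Zhu-Li
theorem \cite{FZ,Li}; for superalgebras see also \cite{KaW,CMY2}.

The categories $\KL^{\rm ev}_k(\osp)$ and $\KL^{\rm ns}_\ell(\so)$ consist of the
finite direct sums of the $\widehat L(\Lambda)$, for $\Lambda\in P^+$. By the
second fact, they are closed under $\boxtimes$ and have the same tensor product
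multiplicities as the $L(\Lambda)$. So they are semisimple braided monoidal
categories.

\section{Braidings on the four categories}\label{sec:braidings}

The following definition records all that we need to know about our categories.
It does not include rigidity.

\begin{definition}\label{def:type}
Let $t\in\CC^\times$ not be a root of unity. Let $\cC$ be a $\CC$-linear abelian
braided monoidal category in which each object is a finite direct sum of pairwise
non-isomorphic simple objects $X(\Lambda)$, $\Lambda\in P^+$, taken with
multiplicities, where $\End\,X(\Lambda)=\CC$ and $X(0)=\one$. Write
$X_\lambda=X(\bar\lambda)$ for $\lambda\in\Gamma$, and $V=X_{(1)}$. We say that
$\cC$ has \emph{type $t$} if, for all $\lambda\in\Gamma$:
\begin{enumerate}
\item[\rm(T1)] $X_\lambda\otimes V\cong\bigoplus_{\mu\sim\lambda}X_\mu$.
\item[\rm(T2)] The double braiding $c_{V,X_\lambda}c_{X_\lambda,V}$ acts on the
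summand $X_\mu$ by $t^{\gamma(\lambda,\mu)}$.
\item[\rm(T3)] The braiding $c_{V,V}$ acts on $X_{(2)}$, $X_{(1,1)}$,
$X_\emptyset$ by $t$, $-t^{-1}$, $t^{-2n}$, respectively.
\end{enumerate}
\end{definition}

In this section $\sigma=1$ for $\so$ and $\sigma=-1$ for $\osp$, and $\tau$ is the
flip $w\otimes w'\mapsto(-1)^{p(w)p(w')}w'\otimes w$. Since $\gamma$ is even,
replacing $t$ by $-t$ does not affect (T2).

\subsection{The quantum (super)group categories}

Suppose that $\zeta$ and $q$ are not roots of unity. Put $s=\zeta^2$ for
$U_\zeta(\so)$ and $s=q$ for $U_q(\osp)$. The categories $\cC^{\rm ns}_\zeta(\so)$
and $\cC^{\rm ev}_q(\osp)$ consist of the finite-dimensional weight modules with
weights in $\ZZ^n$, required to be even in the second case. We use the following
standard facts. For $\so$ see \cite[Sections 1.3 and 2.2]{BK} and \cite{KS}; for
$\osp$ see \cite[Sections 4--6]{B}, which draws on \cite{ZhR,Zou}.
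\begin{enumerate}
\item[(Q1)] The category is semisimple, with simple objects $X(\Lambda)$,
$\Lambda\in P^+$, whose characters are those of the $L(\Lambda)$.
\item[(Q2)] The braiding is $\tau\circ R$. In a basis of products $w\otimes w'$ of
weight vectors, ordered by the weight of $w$, the matrix $R$ is triangular. Its
diagonal entry at $w\otimes w'$ is $s^{(\alpha|\beta)}$, where $\alpha,\beta$ are
the weights of $w,w'$.
\item[(Q3)] The natural automorphism $\theta$ acting on $X(\Lambda)$ by
$s^{(\Lambda|\Lambda+2\rho)}$ satisfies
$\theta_{X\otimes Y}=c_{Y,X}c_{X,Y}(\theta_X\otimes\theta_Y)$.
\end{enumerate}

\begin{proposition}\label{prop:quantum}
$\cC^{\rm ns}_\zeta(\so)$ has type $\zeta^2$, and $\cC^{\rm ev}_q(\osp)$ has type
$-q$.
\end{proposition}
\begin{proof}
We show that the type is $\sigma s$. Condition (T1) follows from (Q1) and
\eqref{eq:pieri}, and (T2) from (Q3). Let $a_{(2)},a_{(1,1)},a_\emptyset$ be the
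eigenvalues of $c_{V,V}$. The weights of $V$ are $0$ and the $\pm\epsilon_i$, each
with multiplicity one. Using (Q2), we compute $\det c_{V,V}=\det\tau\cdot\det R$ on
three weight spaces of $V\otimes V$, where $\epsilon_2$ is read as $0$ if $n=1$:
\[
\begin{array}{c|c|c|c}
\text{weight}&\text{multiplicities in }X_{(2)},X_{(1,1)},X_\emptyset
&\det\tau&\det R\\ \hline
2\epsilon_1&1,\ 0,\ 0&\sigma&s\\
\epsilon_1+\epsilon_2&1,\ 1,\ 0&-1&1\\
0&n,\ n,\ 1&(-1)^n&s^{-2n}
\end{array}
\]
The rows give $a_{(2)}=\sigma s$, then $a_{(2)}a_{(1,1)}=-1$, and then
$a_\emptyset=s^{-2n}$.
\end{proof}

\subsection{The affine categories}\label{subsec:aff-braid}

\begin{proposition}\label{prop:affine}
For $k,\ell\notin\QQ$, the category $\KL^{\rm ns}_\ell(\so)$ has type
$e^{\pi i/(\ell+2n-1)}$, and $\KL^{\rm ev}_k(\osp)$ has type
$-e^{\pi i/(2k+2n+1)}$.
\end{proposition}
\begin{proof}
Put $s=e^{\pi i/\kappa}$, which is not a root of unity since $\kappa\notin\QQ$.
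Again we show that the type is $\sigma s$. Condition (T1) follows from
Section~\ref{sec:affine} and \eqref{eq:pieri}. If $\cY$ has type
$\binom{X_\mu}{X_\lambda\,V}$ or $\binom{X_\mu}{V\,X_\lambda}$, the exponent in
\eqref{eq:lead} is $\gamma(\lambda,\mu)/2\kappa$. Taking leading coefficients in
\eqref{eq:skew} therefore gives
\[
\pi_{\Omega(\cY)}=s^{\gamma(\lambda,\mu)/2}\,\pi_\cY\circ\tau .
\]
Applying this twice proves (T2). Now take $\lambda=(1)$ and
$\mu=(2),(1,1),\emptyset$, so that $\gamma(\lambda,\mu)/2=1,-1,-2n$. The
$(-1)$-eigenspace of $\tau$ on $L(\epsilon_1)^{\otimes 2}$ is the adjoint module.
Its diagram is $(1,1)$ for $\so$ and $(2)$ for $\osp$. So $\tau$ acts on the three
summands by $\sigma,-\sigma,1$, and $c_{V,V}$ acts by
$\sigma s,-\sigma s^{-1},s^{-2n}$.
\end{proof}

\section{Rigidity and the correspondences}\label{sec:KL}

\begin{theorem}\label{thm:recognition}
Every category of type $t$ is rigid. Any two categories of type $t$ are related by
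a braided tensor equivalence that preserves the labels $\Lambda\in P^+$.
\end{theorem}

Fix $\cC$ of type $t$, which we may take to be strict. Write $V^m=V^{\otimes m}$
and $c=c_{V,V}$, and let $c_i$ denote $c$ acting on factors $i$ and $i+1$.

\subsection{Rigidity}

Put
\[
r=t^{2n},\qquad \delta=t-t^{-1},\qquad d=1+\frac{r-r^{-1}}{\delta}.
\]
Then $d\neq0$, since $\delta d=(r+t)(1-r^{-1}t^{-1})$. As $\one$ occurs once in
$V^2$, we can choose $u:\one\to V^2$ and $v:V^2\to\one$ with $vu=d$. Checking on
the three summands of $V^2$, we get from (T3)
\begin{equation}\label{eq:skein}
c-c^{-1}=\delta(\id-uv),\qquad cu=r^{-1}u,\qquad vu=d .
\end{equation}

\begin{lemma}\label{lem:rigid}
We have $(v\otimes\id_V)(\id_V\otimes u)=\id_V=(\id_V\otimes v)(u\otimes\id_V)$,
and $\cC$ is rigid.
\end{lemma}
\begin{proof}
As $V$ is simple, the two composites are scalars $z$ and $z'$. Put
$u_1=u\otimes\id_V$ and $u_2=\id_V\otimes u$, which are non-zero since $d\neq 0$.
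Naturality of the braiding gives
\[
c_1c_2u_1=u_2,\qquad c_2c_1u_2=u_1 .
\]
If $u_1$ and $u_2$ were proportional, then $c_1$ and $c_2$ would both multiply
them by $r^{-1}$, forcing $r^4=1$. So they are linearly independent. The displayed
equations also say $c_2u_1=c_1^{-1}u_2$ and $c_2^{-1}u_1=c_1u_2$. Hence by
\eqref{eq:skein},
\[
0=(c_2-c_2^{-1})u_1+(c_1-c_1^{-1})u_2=\delta(u_1-z'u_2)+\delta(u_2-zu_1),
\]
and $z=z'=1$. Thus $V$ is self-dual. By (T1), each $X_\lambda$ is a direct summand
of $V^{|\lambda|}$, so every object has left and right duals.
\end{proof}

\subsection{Tangles}

Let $\cT$ be the braided category with objects $0,1,2,\dots$ in which
$\cT(m,m')$ is freely spanned by the unoriented tangle diagrams with $m$ inputs
and $m'$ outputs, taken up to planar isotopy and the second and third Reidemeister
moves. As a linear monoidal category, $\cT$ is generated by an invertible
crossing, a cup and a cap. The relations are the zigzag identities, the braid
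relation, and those that slide a strand past a cup or cap \cite{FY,Tu}. They hold
for $c,u,v$ by Lemma~\ref{lem:rigid} and naturality of the braiding. So there is a
braided monoidal functor
\[
F:\cT\longrightarrow\cC,\qquad F(m)=V^m,
\]
sending the generators to $c,u,v$. The next lemma is the easy, uniqueness half of
the construction of the Kauffman polynomial \cite{Ka}.

\begin{lemma}\label{lem:closed}
For $D\in\cT(0,0)$, the scalar $F(D)$ depends only on $D$, $n$ and $t$.
\end{lemma}
\begin{proof}
We may assume that $D$ is a link diagram, and we use induction on the number of
crossings. By the first relation in \eqref{eq:skein}, we may switch any crossing
at the cost of diagrams with fewer crossings. Suitable switches turn $D$ into a
diagram of an unlink, which Reidemeister moves turn into disjoint circles. Each
move of the first kind contributes a factor $r^{\pm1}$, and each circle a factor
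$d$. None of these steps depends on $\cC$.
\end{proof}

\subsection{Paths}

A \emph{path} of length $m$ is a sequence
$T=(\emptyset=\lambda^0\sim\lambda^1\sim\dots\sim\lambda^m)$ in $\Gamma$. We write
$T\mu$ for its extension by $\mu\sim\lambda^m$. Starting from $\one$ and
repeatedly decomposing $X_T\otimes V=\bigoplus_\mu X_{T\mu}$ by (T1), we obtain
\[
V^m=\bigoplus_{T\text{ of length }m}X_T,\qquad X_T\cong X_{\lambda^m}.
\]
By \eqref{eq:bij}, if the lengths of $S$ and $T$ have the same parity, then
$X_S\cong X_T$ exactly when $S$ and $T$ have the same endpoint.

Define braids by $J_1=\id$ and $J_{i+1}=c_iJ_ic_i$. In $\cC$, the braid $J_i$ is
the double braiding of the first $i-1$ factors with the $i$th. By (T2) and
naturality,
\begin{equation}\label{eq:JM}
J_i\text{ acts on }X_T\text{ by }t^{\gamma(\lambda^{i-1},\lambda^i)} .
\end{equation}
Define $e_T\in\cT(m,m)$ recursively. It is the identity if $m=0$, and if $T$ has
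length $m$ and endpoint $\lambda$, then
\begin{equation}\label{eq:proj}
e_{T\mu}=(e_T\otimes\id)\prod_{\mu'\sim\lambda,\ \mu'\neq\mu}
\frac{J_{m+1}-t^{\gamma(\lambda,\mu')}}
{t^{\gamma(\lambda,\mu)}-t^{\gamma(\lambda,\mu')}} .
\end{equation}
The denominators are non-zero by Lemma~\ref{lem:distinct}. By \eqref{eq:JM},
$F(e_T)$ is the projection onto $X_T$. Note that $e_T$ does not depend on $\cC$.

\begin{proposition}\label{prop:full}
If $m\equiv m'\pmod 2$, then $F:\cT(m,m')\to\Hom(V^m,V^{m'})$ is surjective.
\end{proposition}
\begin{proof}
Regard a morphism $X_S\to X_T$ as a morphism between powers of $V$, extended by
zero on the other summands. Because of the $e_T$, all such components of a
morphism in the image of $F$ are again in the image. For paths $S,T$ with the same
endpoint, write $S\approx T$ if the image of $F$ contains non-zero morphisms
$X_S\to X_T$ and $X_T\to X_S$. These are isomorphisms, so $\approx$ is an
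equivalence relation, and tensoring with $\id_V$ shows that $S\approx T$ implies
$S\mu\approx T\mu$. Since $\Hom(X_S,X_T)$ is one-dimensional, it suffices to prove
that any two paths with the same endpoint are equivalent. We first establish two
moves. In both, $T$ is a path of length $j$ ending at $\lambda$.

\smallskip
\emph{Move 1: $T\approx T\mu\lambda$ for every $\mu\sim\lambda$.}
Let $f:X_T\otimes V\to X_{T\mu}$ be the projection and $g$ the corresponding
inclusion. The morphisms
\[
(f\otimes\id)(\id\otimes u):X_T\to X_{T\mu}\otimes V,\qquad
(\id\otimes v)(g\otimes\id):X_{T\mu}\otimes V\to X_T
\]
lie in the image of $F$. They are non-zero, because the zigzag identities recover
$f$ and $g$ from them. The only summand of $X_{T\mu}\otimes V$ isomorphic to $X_T$
is $X_{T\mu\lambda}$, which proves the claim.

\smallskip
\emph{Move 2: if $a\neq b$ are addable boxes of $\lambda$ and
$\nu=\lambda+a+b\in\Gamma$, then $T\mu\nu\approx T\mu'\nu$, where $\mu=\lambda+a$
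and $\mu'=\lambda+b$.}
The $X_\nu$-isotypic part of $X_T\otimes V^2$ is
$X_{T\mu\nu}\oplus X_{T\mu'\nu}$, and $c_{j+1}$ preserves it. Suppose that the
component $X_{T\mu\nu}\to X_{T\mu'\nu}$ of $c_{j+1}$ vanishes. Then $c_{j+1}$ acts
on $X_{T\mu\nu}$ by one of the scalars $x$ in (T3). The eigenspace for $t^{-2n}$
is $X_T\otimes X_\emptyset\cong X_\lambda$, which does not contain $X_\nu$, so
$x^2=t^{\pm2}$. Now $J_{j+2}=c_{j+1}J_{j+1}c_{j+1}$, together with
\eqref{eq:gamma} and \eqref{eq:JM}, gives
\[
t^{2\ct(b)}=t^{\pm2}\,t^{2\ct(a)},\qquad\text{so}\qquad \ct(b)-\ct(a)=\pm1 .
\]
This is impossible: of two addable boxes, one is strictly above and strictly to
the right of the other, so their contents differ by at least $2$. Thus the
component is non-zero, and by symmetry so is the one in the opposite direction.

\smallskip
We now show by induction on $m$ that paths of length at most $m$ with the same
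endpoint $\nu$ are equivalent, the case $m=0$ being trivial. Only the case
$|\nu|\leq m$, $|\nu|\equiv m\pmod 2$ is new.

If $|\nu|\leq m-2$, fix a path $U$ of length $|\nu|$ ending at $\nu$. Paths to
$\nu$ of length less than $m$ are equivalent to $U$ by induction. A path of length
$m$ has the form $T\nu$, with $T$ ending at some $\mu\sim\nu$. By induction
$T\approx U\mu$, so $T\nu\approx U\mu\nu\approx U$ by Move~1.

If $|\nu|=m$, consider paths $S\nu$ and $T\nu$ of length $m$, with $S$ and $T$
ending at $\mu,\mu'\subset\nu$. If $\mu=\mu'$, then $S\approx T$ by induction and
we are done. Otherwise choose a path $U$ of length $m-2$ ending at $\mu\cap\mu'$.
Induction and Move~2 give $S\nu\approx U\mu\nu\approx U\mu'\nu\approx T\nu$.
\end{proof}

\begin{rema}
The parity assumption cannot be dropped: $V^{2n+1}$ contains $\one$, whereas
$\cT(0,2n+1)=0$. This is where the fusion rules of $SO(2n+1)$ differ from those of
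$O(2n+1)$ treated in \cite{TW}. It does no harm, because by \eqref{eq:bij} every
simple object of $\cC$ occurs in an even power of $V$.
\end{rema}

\subsection{The equivalences}

\begin{proof}[Proof of Theorem \ref{thm:recognition}]
Rigidity is Lemma~\ref{lem:rigid}. Let $\cT^{\rm ev}\subset\cT$ be the full
subcategory on the even integers. For a morphism $f\in\cT(m,m')$ of
$\cT^{\rm ev}$, let $\hat f\in\cT(0,m+m')$ be obtained by bending the inputs of
$f$ around with cups. By the zigzag identities, $F(f)\neq0$ if and only if
$F(\hat f)\neq0$. By semisimplicity, a non-zero morphism $\one\to V^{m+m'}$ has a
left inverse, which lies in the image of $F$ by Proposition~\ref{prop:full}. Hence
\[
F(f)=0\iff F(g\circ\hat f)=0\ \text{ for all }g\in\cT(m+m',0).
\]
By Lemma~\ref{lem:closed}, the right-hand condition depends only on $f$, $n$ and
$t$. So the kernel of $F$ on $\cT^{\rm ev}$ is a tensor ideal that is the same for
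all categories of type $t$.

Let $\cK_t$ be the braided category obtained by dividing $\cT^{\rm ev}$ by this
ideal and then adjoining finite direct sums and images of idempotents. The functor
$F$ induces a braided monoidal functor $\cK_t\to\cC$, which is faithful by
construction and full by Proposition~\ref{prop:full}. Given $\Lambda\in P^+$, use
\eqref{eq:bij} to write $\Lambda=\bar\lambda$ with $|\lambda|$ even, and choose a
path $T$ ending at $\lambda$. The image of $e_T$ is an object of $\cK_t$ that is
sent to $X(\Lambda)$. Thus $\cK_t\to\cC$ is an equivalence. Neither $\cK_t$ nor
$e_T$ depends on $\cC$, so for a second category $\cC'$ of type $t$ the composite
$\cC\cong\cK_t\cong\cC'$ preserves the labels.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
For all irrational $k$ and $\ell$, the two affine categories are rigid by
Proposition~\ref{prop:affine} and Theorem~\ref{thm:recognition}. If
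\eqref{eq:levels} holds, then $-q=\zeta^2$, and this is not a root of unity. By
Propositions~\ref{prop:quantum} and~\ref{prop:affine}, all four categories then
have type $\zeta^2$, and Theorem~\ref{thm:recognition} provides the equivalences.
\end{proof}

\begin{thebibliography}{CMY2}

\bibitem[AALY]{AALY} D.~Adamovi\'c, C.~Ai, X.~Lin and J.~Yang, Semisimplicity of
module categories of certain affine vertex operator superalgebras,
arXiv:2409.11797.

\bibitem[BK]{BK} B.~Bakalov and A.~Kirillov, Jr., \emph{Lectures on Tensor
Categories and Modular Functors}, Amer. Math. Soc., 2001.

\bibitem[B]{B} S.~Blumen, The Birman-Wenzl-Murakami algebra, Hecke algebra and
representations of $U_q(osp(1|2n))$, arXiv:math/0607049.

\bibitem[Co]{Co} D.~Copeland, \emph{Classification of ribbon categories with the
fusion rules of $SO(N)$}, Ph.D. thesis, UC San Diego, 2020.

\bibitem[CDN]{CDN} T.~Creutzig, G.~Dhillon and S.~Nakatsuka, The Kazhdan-Lusztig
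category of $W$-algebras of simply-laced Lie algebras at irrational levels,
arXiv:2603.04667.

\bibitem[CKM]{CKM} T.~Creutzig, S.~Kanade and R.~McRae, Tensor categories for
vertex operator superalgebra extensions, \emph{Mem. Amer. Math. Soc.} 295 (2024).

\bibitem[CMY]{CMY} T.~Creutzig, R.~McRae and J.~Yang, The Kazhdan-Lusztig category
of $\mathfrak{osp}_{1|2n}$ at irrational levels, arXiv:2609.28094.

\bibitem[CMY2]{CMY2} T.~Creutzig, R.~McRae and J.~Yang, Tensor structure on the
Kazhdan-Lusztig category for affine $\mathfrak{gl}(1|1)$, arXiv:2009.00818.

\bibitem[EP]{EP} P.~Etingof and D.~Penneys, Rigidity of non-negligible objects of
moderate growth in braided categories, arXiv:2412.17681.

\bibitem[FZ]{FZ} I.~Frenkel and Y.~Zhu, Vertex operator algebras associated to
representations of affine and Virasoro algebras, \emph{Duke Math. J.} 66 (1992).

\bibitem[FY]{FY} P.~Freyd and D.~Yetter, Braided compact closed categories with
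applications to low dimensional topology, \emph{Adv. Math.} 77 (1989).

\bibitem[Hu]{Hu} Y.-Z.~Huang, On the applicability of logarithmic tensor category
theory, arXiv:1702.00133.

\bibitem[KaW]{KaW} V.~Kac and W.~Wang, Vertex operator superalgebras and their
representations, \emph{Contemp. Math.} 175 (1994).

\bibitem[Ka]{Ka} L.~Kauffman, An invariant of regular isotopy, \emph{Trans. Amer.
Math. Soc.} 318 (1990).

\bibitem[KL]{KL} D.~Kazhdan and G.~Lusztig, Tensor structures arising from affine
Lie algebras I--IV, \emph{J. Amer. Math. Soc.} 6 (1993) and 7 (1994).

\bibitem[KW]{KW} D.~Kazhdan and H.~Wenzl, Reconstructing monoidal categories,
\emph{Adv. Soviet Math.} 16, Part 2 (1993).

\bibitem[KS]{KS} A.~Klimyk and K.~Schm\"udgen, \emph{Quantum Groups and Their
Representations}, Springer, 1997.

\bibitem[LR]{LR} R.~Leduc and A.~Ram, A ribbon Hopf algebra approach to the
irreducible representations of centralizer algebras: the Brauer, Birman-Wenzl, and
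type A Iwahori-Hecke algebras, \emph{Adv. Math.} 125 (1997).

\bibitem[LZ]{LZ} G.~Lehrer and R.~B.~Zhang, Strongly multiplicity free modules for
Lie algebras and quantum groups, \emph{J. Algebra} 306 (2006).

\bibitem[Li]{Li} H.~Li, Determining fusion rules by $A(V)$-modules and bimodules,
\emph{J. Algebra} 212 (1999).

\bibitem[LW]{LW} J.~Liu and X.~Wang, Knizhnik-Zamolodchikov connection and a
Kazhdan-Lusztig correspondence at admissible levels, arXiv:2612.08440.

\bibitem[OV]{OV} A.~Okounkov and A.~Vershik, A new approach to representation
theory of symmetric groups, \emph{Selecta Math.} 2 (1996).

\bibitem[RS]{RS} V.~Rittenberg and M.~Scheunert, A remarkable connection between
the representations of the Lie superalgebras $osp(1,2n)$ and the Lie algebras
$o(2n+1)$, \emph{Comm. Math. Phys.} 83 (1982).

\bibitem[TW]{TW} I.~Tuba and H.~Wenzl, On braided tensor categories of type $BCD$,
\emph{J. Reine Angew. Math.} 581 (2005).

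\bibitem[Tu]{Tu} V.~Turaev, Operator invariants of tangles, and $R$-matrices,
\emph{Math. USSR-Izv.} 35 (1990).

\bibitem[We]{We} H.~Wenzl, Quantum groups and subfactors of type $B$, $C$, and
$D$, \emph{Comm. Math. Phys.} 133 (1990).

\bibitem[ZhL]{ZhL} L.~Zhang, Vertex tensor category structure on a category of
Kazhdan-Lusztig, \emph{New York J. Math.} 14 (2008).

\bibitem[ZhR]{ZhR} R.~B.~Zhang, Finite-dimensional representations of
$U_q(osp(1/2n))$ and its connection with quantum $so(2n+1)$, \emph{Lett. Math.
Phys.} 25 (1992).

\bibitem[Zou]{Zou} Y.~M.~Zou, Integrable representations of $U_q(osp(1,2n))$,
\emph{J. Pure Appl. Algebra} 130 (1998).

\end{thebibliography}

\end{document}
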